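# Stability and steady states of non-Hermitian quantum systems at arbitrary bath coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a finite non-Hermitian system coupled to a Hermitian Gaussian bath is stable. The bath has exponentially decaying correlations and a nonsingular noise spectrum, and the coupling strength is arbitrary. We prove that the product of the norms generated by the Hamiltonian and by its adjoint stays bounded if and only if the system has the conserved quantity proposed by Cao and Kou. Otherwise the product grows exponentially, except in an explicit class of reducible systems where it grows as a power of time. We also prove that every irreducible system relaxes exponentially to a unique normalized steady state, whether or not it is stable. Exceptional points and complex spectra are included. The proofs use no Born–Markov approximation and no eigenstate thermalization hypothesis.

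## I. Introduction

A non-Hermitian Hamiltonian $H$ describes a system whose gain and loss are conditioned on a measurement record [1]. In practice such a system also touches an ordinary heat bath. One would like to know whether the bath upsets the balance between gain and loss, and which state the system finally reaches.

Cao and Kou [2] proposed that stability is equivalent to the existence of a positive operator $\mathcal T_c$ that commutes with the couplings and satisfies $H\mathcal T_c=\mathcal T_cH^\dagger$. Assuming weak coupling and eigenstate thermalization, they obtained the equilibrium state $e^{-\beta H}\mathcal T_c$. Their condition is clearly sufficient for stability. Their argument for necessity takes the similarity transformation that makes the total Hamiltonian Hermitian to act on the system alone. For a general bath this step and its conclusion fail, as we show in Sec. V B.

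Other treatments use weak-coupling master equations [3–5]. In particular, Ref. [3] identifies the steady state of a two-level model with the dominant eigenvector of such an equation, and Ref. [4] derives a sufficient condition for thermalization. The Kubo–Martin–Schwinger (KMS) condition for non-Hermitian Gibbs functionals is studied in Ref. [6], and a $\mathcal{PT}$-symmetric spin-boson model in Ref. [7]. Classical noise is known to cause exponential growth of the norm in specific models [8,9]. The prototype of this effect is Furstenberg's theorem on independent random matrices [10]. None of these works gives a necessary and sufficient stability condition for the exact dynamics in a quantum bath with memory.

Here we prove such a condition and classify the ways in which it fails. We use a Fock-space form of the hierarchical equations of motion [11,12]. The spectral argument is modeled on the Perron–Frobenius theory of positive maps [13] and on the comparison of quantum Markov chains through a mixed transfer operator [14]. Those arguments rely on a finite-dimensional memory. Lemma 2 below replaces this requirement.

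Section II defines the model. Section III proves the stability theorem, which is the main result, and Sec. IV treats steady states. Section V works out a two-level system, and Sec. VI concludes. The appendices prove Lemmas 1 and 2.

## II. The framework

### A. System and bath

A *system* consists of an arbitrary matrix $H\in M_d(\mathbb C)$ and Hermitian matrices $C_1,\dots,C_n$. The total Hamiltonian is

$$H_{\rm tot}=H\otimes I+I\otimes H_B+\sum_a C_a\otimes B_a. \tag{1}$$

The bath is a free Bose field in a stationary centered Gaussian state. We represent this state by a Fock vacuum $\Omega$, using the Araki–Woods representation at positive temperature [15]. Thus $H_B$ is the second quantization of a self-adjoint operator $h$, and $B_a(t)=a(e^{iht}g_a)+a^\dagger(e^{iht}g_a)$. We discard modes orthogonal to all $e^{iht}g_a$. The bath is specified by

$$\alpha_{ab}(t-s)=\langle\Omega|B_a(t)B_b(s)|\Omega\rangle .$$

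We assume throughout:

- **(B1)** For some $\kappa>0$, the functions $e^{\kappa t}\alpha_{ab}(t)$ and $e^{\kappa t}\alpha_{ab}'(t)$ belong to $L^2(0,\infty)$.
- **(B2)** The matrix $\hat\alpha(\omega)=\int e^{i\omega t}\alpha(t)\,dt$ is invertible for every real $\omega$.

A thermal bath has $\hat\alpha(\omega)=2J(\omega)/(1-e^{-\beta\omega})$. Both assumptions hold, for every $\lambda\ne0$ and $0<\beta<\infty$, for the standard Ohmic densities

$$J(\omega)=\lambda^2\omega e^{-\omega^2/\omega_c^2},\qquad J(\omega)=\frac{\lambda^2\omega}{(\omega^2-\omega_0^2)^2+\omega_1^2\omega^2}.$$

Indeed, $\hat\alpha$ is then positive on the real axis, analytic in a strip, and $O(|\omega|^{-3})$ there. Several independent baths at different temperatures are also allowed.

The unnormalized reduced state is

$$\rho(t)={\rm tr}_B\big[e^{-iH_{\rm tot}t}(\rho\otimes|\Omega\rangle\langle\Omega|)e^{iH_{\rm tot}^\dagger t}\big]. \tag{2}$$

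The evolution is given by its Dyson series, which converges on finite-particle vectors. The physical state is $\rho(t)/{\rm tr}\rho(t)$.

Let $p_H(t)={\rm tr}\rho(t)$ for $\rho=I/d$. Only $H-H^\dagger$ changes the norm, so

$$\Big|\frac{d}{dt}\ln p_H(t)\Big|\le\|H-H^\dagger\|. \tag{3}$$

For a purely lossy system, $p_H$ is the success probability of the postselection. Adding an imaginary constant to $H$ multiplies $p_H$ by an exponential and leaves the physical state unchanged. The following quantity is insensitive to this shift.

*Definition 1.* The *norm product* is $\Pi(t)=p_H(t)\,p_{H^\dagger}(t)$, where both factors use the same couplings and bath.

Since $(e^{-iH_{\rm tot}^\dagger t})^\dagger e^{-iH_{\rm tot}t}=I$, the Cauchy–Schwarz inequality gives $\Pi(t)\ge1$.

*Definition 2.* A system *has a conserved metric* if there is a matrix $\mathcal T_c>0$ with

$$H\mathcal T_c=\mathcal T_cH^\dagger,\qquad [C_a,\mathcal T_c]=0\quad\text{for all }a. \tag{4}$$

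This is the condition of Ref. [2]. It says that $H$ and all $C_a$ are self-adjoint in one inner product, namely $\langle\cdot,\mathcal T_c^{-1}\cdot\rangle$. The corresponding conserved quantity is ${\rm tr}[\mathcal T_c^{-1}\rho(t)]$.

A subspace is *invariant* if $H$ and all $C_a$ map it into itself. A system is *irreducible* if its only invariant subspaces are $0$ and $\mathbb C^d$. Two systems are *similar* if one invertible matrix intertwines their Hamiltonians and all their couplings.

A maximal chain of invariant subspaces gives an orthogonal decomposition in which $H$ is block upper triangular and the $C_a$ are block diagonal. The diagonal blocks are irreducible systems, which we call the *irreducible blocks*. By the Jordan–Hölder theorem they are unique up to order and similarity.

### B. An exact transfer semigroup

Consider functions $f:[0,\infty)\to\mathbb C^n$ with finite norm

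$$\|f\|^2=\int_0^\infty e^{2\kappa u}\big(|f|^2+|f'|^2\big)\,du .$$

The shifts $(S_tf)(u)=f(u+t)$ form a strongly continuous semigroup with $\|S_t\|\le e^{-\kappa t}$. Put $q_b=(\alpha_{1b},\dots,\alpha_{nb})$, and let $\mathfrak m$ be the closed span of all $S_tq_b$ and $S_t\bar q_b$. Define $e_a\in\mathfrak m$ by $\langle e_a,f\rangle=f_a(0)$.

Let $\mathfrak F$ be the bosonic Fock space over $\mathfrak m$, with vacuum $|0\rangle$, number operator $N$, and $[b(g),b^\dagger(f)]=\langle g,f\rangle$. Write $\Gamma(S)$ for the second quantization of a contraction $S$, and $\Gamma_t=\Gamma(S_t)$. For a matrix $A$, let $A^L\rho=A\rho$ and $A^R\rho=\rho A$. On $\mathfrak X=M_d\otimes\mathfrak F$ define

$$\mathcal B_a^L=b(e_a)+b^\dagger(q_a),\qquad \mathcal B_a^R=b(e_a)+b^\dagger(\bar q_a),$$

$$\mathcal L=-iH^L+i(H^\dagger)^R-i\sum_a\big(C_a^L\mathcal B_a^L-C_a^R\mathcal B_a^R\big),$$

$$\Phi_t=\sum_{j\ge0}\int_{0<t_1<\dots<t_j<t}\Gamma_{t-t_j}\mathcal L\cdots\Gamma_{t_2-t_1}\mathcal L\,\Gamma_{t_1}\,dt_1\cdots dt_j. \tag{5}$$

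For $x\in\mathfrak X$, let $x_0\in M_d$ be its vacuum component and let $\tau(x)={\rm tr}\,x_0$. Let $\mathsf J$ be the antilinear involution that takes the adjoint on $M_d$ and the complex conjugate on $\mathfrak m$.

*Lemma 1.* Equation (5) defines a strongly continuous semigroup with the following properties.

(i) $\rho(t)=[\Phi_t(\rho\otimes|0\rangle)]_0$.

(ii) There is a closed convex cone $\mathcal K$ with $\Phi_t\mathcal K\subset\mathcal K$. It spans a dense subspace and contains $\rho\otimes|0\rangle$ for all $\rho\ge0$. Every nonzero $x\in\mathcal K$ satisfies $\mathsf Jx=x$ and $\tau(x)>0$.

(iii) The distance from $\Phi_t$ to the compact operators is at most $e^{-\kappa t}\|\Phi_t\|$.

The proof is in Appendices A and B. We call a bounded linear functional *positive* if it is nonnegative on $\mathcal K$. A vector or functional is *fixed* if every $\Phi_t$ leaves it unchanged.

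Two further facts follow directly from Eq. (5).

- **(F1)** If $GH=H^\dagger G$ and $[G,C_a]=0$ for all $a$, then $x\mapsto{\rm tr}(Gx_0)$ is fixed. This functional is invariant under $\Gamma_t$, and it annihilates the range of $\mathcal L$ because $\langle0|\mathcal B_a^L=\langle0|\mathcal B_a^R$.
- **(F2)** If $P$ projects orthogonally onto an invariant subspace, then $\Phi_t$ restricts on $PM_dP\otimes\mathfrak F$ to the semigroup of the restricted system. For a direct sum of systems, $\Phi_t$ acts separately on each matrix block.

## III. Stability of non-Hermitian systems

### A. Growth of the norm

Define $\theta(H)=\lim_{t\to\infty}t^{-1}\ln\|\Phi_t\|$. It is finite by Eq. (3) and Lemma 1(i). Replacing $H$ by $H-i\theta/2$ sets $\theta=0$.

With this normalization, Lemma 1(iii) shows that $\Phi_t$ is quasi-compact, meaning that its distance to the compact operators tends to zero. The generator of such a semigroup has finitely many spectral points in ${\rm Re}\,z\ge0$. They are eigenvalues of finite algebraic multiplicity, and the rest of the semigroup decays exponentially [16, Theorem V.3.7]. Hence, for some $\delta>0$,

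$$\Phi_t=\sum_\omega\sum_{j=0}^k t^je^{i\omega t}Q_{\omega j}+O(e^{-\delta t}). \tag{6}$$

The sum is over finitely many real $\omega$, and the $Q_{\omega j}$ have finite rank. We take $k$ to be the largest power that occurs, and put $Q=Q_{0k}$.

The next lemma is the central step. It turns a single vanishing probability into an invariant subspace of the system.

*Lemma 2.* Let $\theta=0$, and let $\ell$ be a positive fixed functional. Suppose $\ell(r)=0$, where either

(a) $r\in\mathcal K$ is fixed, or

(b) $r=\rho\otimes|0\rangle$ with $\rho\ge0$.

Then there is an orthogonal projection $P$ onto an invariant subspace such that $r\in PM_dP\otimes\mathfrak F$ and $\ell$ vanishes on $PM_dP\otimes\mathfrak F$.

The proof is in Appendix C. Below, $f\asymp g$ means that $f/g$ stays between two positive constants.

*Lemma 3.* Let $\theta=0$. Then $Q\ne0$, $Q\mathcal K\subset\mathcal K$, and

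$$p_H(t)\asymp\|\Phi_t\|\asymp(1+t)^k .$$

Moreover, $\Phi_tQ=Q\Phi_t=Q$. If $k\ge1$, then $Q^2=0$. If $k=0$, then $Q$ is the time average of $\Phi_t$ and projects onto the fixed vectors.

*Proof.* The last three statements follow from the Jordan form at the eigenvalue zero.

Put $Z(t)=\sum_\omega e^{i\omega t}Q_{\omega k}$, and choose $t_j\to\infty$ with $e^{i\omega t_j}\to1$ for every $\omega$ in the sum. Then $Z(t)=\lim_j t_j^{-k}\Phi_{t+t_j}$. Thus $Z(t)$ preserves $\mathcal K$, and so does its mean $Q$.

Suppose $Q=0$. For $x\in\mathcal K$, the trigonometric polynomial $\tau(Z(t)x)$ is nonnegative with mean zero, so it vanishes. Lemma 1(ii) then gives $Z=0$, contrary to the choice of $k$.

It follows that $\ell=\tau\circ Q$ is a nonzero positive fixed functional. If $\ell(I\otimes|0\rangle)=0$, Lemma 2(b) would give $P=I$ and $\ell=0$. Therefore $p_H(t)=t^k[f(t)+o(1)]$, where $f$ is a trigonometric polynomial with positive mean.

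Consequently every sufficiently late interval of a suitable fixed length contains a point where $p_H(t)\ge ct^k$, with $c>0$. Equation (3) extends this bound, with a smaller constant, to the whole interval. The upper bounds follow from Eq. (6). ∎

In particular, $\theta(H)$ is the exponential growth rate of $p_H$ for every system.

### B. Fixed vectors

*Lemma 4.* Let $\theta=k=0$, and suppose the fixed space has dimension at least two. Then it is spanned by vectors in the spaces $PM_dP\otimes\mathfrak F$, where $P\ne I$ ranges over orthogonal projections onto invariant subspaces.

*Proof.* The set $Q\mathcal K$ is the intersection of $\mathcal K$ with the fixed space. It is a closed cone containing no line, and it spans the $\mathsf J$-real part of that space. In dimension at least two, the boundary of such a cone spans the same space.

At a boundary point $r$, choose a nonzero supporting functional and extend it complex linearly. Composing with $Q$ gives a nonzero positive fixed functional $\ell$ with $\ell(r)=0$. Apply Lemma 2(a), where $P\ne I$ because $\ell\ne0$. ∎

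*Lemma 5.* (i) For an irreducible system with $\theta=0$, we have $k=0$ and $Qx=\ell(x)r$, where $r\in\mathcal K$ and $\tau(r)=1$. Moreover, $\ell(\rho\otimes|0\rangle)={\rm tr}(E\rho)$ with $E>0$.

(ii) Take two irreducible systems, both with $\theta=0$. If their direct sum has a fixed vector that is not block diagonal, they are similar.

*Proof.* (i) Put $\ell=\tau\circ Q$ and choose a nonzero $r\in Q\mathcal K$. If $k\ge1$, then $\ell(r)=0$, and Lemma 2(a) contradicts irreducibility. Thus $k=0$, and Lemma 4 shows that the fixed space is one-dimensional.

Positivity of $\ell$ gives $E\ge0$. If $E\psi=0$ with $\psi\ne0$, then Lemma 2(b), applied to $|\psi\rangle\langle\psi|$, again contradicts irreducibility.

(ii) The function $p$ of the direct sum is a weighted average of those of the summands. By (i) and Lemma 3, the direct sum has $\theta=k=0$. Each diagonal block contains a nonzero fixed vector. If the systems are not similar, Schur's lemma shows that the summands are the only nontrivial invariant subspaces. Lemma 4 then makes every fixed vector block diagonal. ∎

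### C. The stability theorem

*Theorem 1.* Assume (B1) and (B2), and choose the imaginary constant in $H$ so that ${\rm tr}H$ is real. There are $\Lambda\ge0$ and an integer $\nu\ge0$ such that

$$\Pi(t)\asymp(1+t)^\nu e^{\Lambda t}. \tag{7}$$

(a) $\Lambda=0$ if and only if every irreducible block has a conserved metric.

(b) The following are equivalent:

1. $H_{\rm tot}$ is similar to a self-adjoint operator through a bounded, boundedly invertible operator on the total Hilbert space.
2. $\Pi(t)$ is bounded.
3. The system has a conserved metric.

*Proof.* Equation (7) follows from Lemma 3, with $\Lambda=\theta(H)+\theta(H^\dagger)$. Since $\Pi\ge1$, we have $\Lambda\ge0$ for every system.

If $\mathcal T_c$ exists, conjugation by $\mathcal T_c^{1/2}\otimes I$ makes $H_{\rm tot}$ self-adjoint. Any similarity as in statement 1 bounds $e^{-iH_{\rm tot}t}$ uniformly for $t\in\mathbb R$, so $p_H\asymp p_{H^\dagger}\asymp1$. This proves $3\Rightarrow1\Rightarrow2$.

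*Step 1: irreducible systems.* We show that if an irreducible system has $\Lambda=0$, then $H-i\theta(H)/2$ has a conserved metric. This step does not require ${\rm tr}H$ to be real.

After the shift, $\theta(H)=\theta(H^\dagger)=0$. Taking orthogonal complements shows that the system with Hamiltonian $H^\dagger$ is also irreducible. For the direct sum $H\oplus H^\dagger$, apply (F1) with

$$G=\begin{pmatrix}0&I\\ I&0\end{pmatrix}.$$

The resulting fixed functional is nonzero and vanishes on block-diagonal vectors. It equals its own composition with the time average $Q$ of the direct sum. Hence some fixed vector is not block diagonal.

Lemma 5(ii) now supplies an invertible $\eta$ with $\eta H=H^\dagger\eta$ and $[\eta,C_a]=0$. By (F1), ${\rm tr}(\eta x_0)$ is a fixed functional of the original system. By Lemma 5(i) it is a multiple of $\ell$, so $\eta$ is a nonzero multiple of $E>0$. Thus $\mathcal T_c=E^{-1}$ satisfies Eq. (4).

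*Step 2: proof of (a).* Let $H_i$ be the Hamiltonians of the irreducible blocks. We claim that

$$\theta(H)=\max_i\theta(H_i),\qquad \theta(H^\dagger)=\max_i\theta(H_i^\dagger). \tag{8}$$

The total propagator is block triangular, and its diagonal blocks are the propagators of the irreducible blocks. This gives $\theta(H)\ge\max_i\theta(H_i)$.

Conversely, by Lemma 3 the semigroup of $\bigoplus_iH_i$ has growth rate $\max_i\theta(H_i)$. Expand $\Phi_t$ around this semigroup in the strictly triangular part of $H$. The perturbation is bounded and the expansion terminates, so it adds at most a polynomial factor. The same reasoning applies to $H^\dagger$, which proves Eq. (8).

If every block has a conserved metric, Eq. (8) gives $\Lambda=0$. Suppose conversely that $\Lambda=0$. For each $i$,

$$0\le\theta(H_i)+\theta(H_i^\dagger)\le\theta(H)+\theta(H^\dagger)=0 .$$

Together with Eq. (8), this forces $\theta(H_i)=\theta(H)$. By Step 1, every $H_i-i\theta(H)/2$ has a conserved metric, and hence real trace. Summing the traces gives $\theta(H)=0$. This proves (a).

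*Step 3: proof of $2\Rightarrow3$.* If $\Pi$ is bounded, all blocks have conserved metrics by (a). Comparison with a diagonal block bounds $p_H$ and $p_{H^\dagger}$ from below. Hence $p_H\asymp1$.

Suppose $\mathbb C^d$ is not a direct sum of irreducible invariant subspaces. Then it has a subquotient with two irreducible blocks and exactly one nontrivial invariant subspace. To obtain it, let $V_0$ be the sum of all irreducible invariant subspaces and choose an invariant $V_1\supset V_0$ with $V_1/V_0$ irreducible. This extension does not split, so one of its components along the irreducible summands of $V_0$ does not split. Divide out the other summands.

Realize this subquotient on the orthogonal difference of two invariant subspaces. Its propagator is a compression of the original one, so it also has $p\asymp1$. By Lemma 3 it has $\theta=k=0$. We now work in this system, and let $P$ project onto its nontrivial invariant subspace.

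By (F2) and Lemma 5, there is a nonzero fixed vector in $PM_dP\otimes\mathfrak F$. Let $G$ be the inverse of the conserved metric of the quotient block, extended by zero on the range of $P$. Then (F1) applies, and

$${\rm tr}\big(G\,[Q(I\otimes|0\rangle)]_0\big)={\rm tr}\,G>0 .$$

Thus there is a second fixed vector outside $PM_dP\otimes\mathfrak F$, contradicting Lemma 4.

Therefore $\mathbb C^d$ is a direct sum of irreducible invariant subspaces. Each is similar to an irreducible block, so it carries an inner product in which $H$ and the $C_a$ are self-adjoint. The direct sum of these inner products gives a conserved metric. ∎

### D. Summary

Theorem 1 leaves exactly three possibilities.

| Property of $H,C_1,\dots,C_n$ | Behavior of $\Pi(t)$ |
|---|---|
| A conserved metric exists | Bounded |
| Every irreducible block has one, but the whole system does not | Power-law growth |
| Some irreducible block has none | Exponential growth |

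The left column does not involve the bath. Within (B1) and (B2), no change of temperature, spectral density or coupling strength can move a system from one class to another.

## IV. Steady states of non-Hermitian systems

### A. Relaxation without a conserved quantity

Appendix B of Ref. [2] argues that a system without a conserved quantity generally has no steady state. That argument concerns the unnormalized density matrix. The normalized state behaves differently.

*Theorem 2.* Assume (B1) and (B2). For every irreducible system there are a density matrix $\rho_\infty$, a matrix $E>0$ and a number $\delta>0$ such that

$$\rho(t)=e^{\theta(H)t}\big[{\rm tr}(E\rho)\,\rho_\infty+O(e^{-\delta t})\big].$$

In particular, $\rho(t)/{\rm tr}\rho(t)$ converges exponentially to $\rho_\infty$, uniformly over initial density matrices $\rho$.

*Proof.* Set $\theta=0$. By Eq. (6) and Lemma 5(i), it suffices to exclude eigenvalues $i\omega\ne0$ of the generator. Suppose $\Phi_tx=e^{i\omega t}x$ with $x\ne0$. Placed in the upper off-diagonal block, $x$ is a fixed vector for $(H+\omega I)\oplus H$. By Lemma 5(ii), $H+\omega I$ and $H$ are similar, and their traces give $\omega=0$. Hence $\Phi_t=Q+O(e^{-\delta t})$, and $\rho_\infty=r_0$. ∎

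### B. Role of the conserved quantity

A conserved metric reduces the problem to a Hermitian one. This connects Theorem 2 with the equilibrium formula of Ref. [2].

*Corollary.* Let an irreducible system have a conserved metric, and let the bath be thermal at inverse temperature $\beta$. Put $H_0=\mathcal T_c^{-1/2}H\mathcal T_c^{1/2}$. In the Hermitian model with system Hamiltonian $H_0$, take any density matrix on the total Hilbert space whose system marginal $\sigma$ is constant in time. Then

$$\rho_\infty\propto\mathcal T_c^{1/2}\sigma\,\mathcal T_c^{1/2}. \tag{9}$$

*Proof.* The two evolutions are conjugate by $\mathcal T_c^{1/2}\otimes I$, so it suffices to treat $H=H_0$. Then $\ell=\tau$, and $\Phi_tx\to\tau(x)r$. By Eq. (A2), the marginal of every normalized linear combination of the history vectors of Appendix A tends to $\rho_\infty$.

These combinations are dense. Indeed, the KMS relation gives $\int e^{-\beta\omega}\hat\alpha_{aa}(\omega)\,d\omega<\infty$. Thus $s\mapsto e^{ihs}g_a$ extends analytically to $0<{\rm Im}\,s<\beta/2$, with continuous boundary values. A vector orthogonal to it for $s\le0$ is therefore orthogonal to it for all $s$.

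By unitarity, the convergence extends to every density matrix. Hence $\sigma=\rho_\infty$. ∎

The coupled KMS state, under the hypotheses of its construction in Ref. [17], is such a state. Its marginal $\sigma$ is the mean-force Gibbs state. Inserting the weak-coupling value $\sigma\propto e^{-\beta H_0}$ into Eq. (9) gives $e^{-\beta H}\mathcal T_c$.

## V. Example

### A. A two-level system

Take the model of Ref. [2] with a general coupling direction:

$$H=\sigma_x+i\gamma\sigma_y,\qquad C=\mathbf v\cdot\boldsymbol\sigma,\qquad \gamma>0,\quad|\mathbf v|=1 .$$

Up to scale, the positive solutions of $H\mathcal T_c=\mathcal T_cH^\dagger$ are $I+\gamma\sigma_z+\xi\sigma_x$ with $\gamma^2+\xi^2<1$. One of them commutes with $C$ exactly when $v_y=0$ and $|v_z|>\gamma$.

The system is reducible exactly when $H$ and $C$ share an eigenvector. For $\gamma\le1$, the eigenvalues of $H$ are real and its eigenvectors have Bloch vectors $(\pm\sqrt{1-\gamma^2},0,\gamma)$. For $\gamma>1$, the eigenvalues are not real. Theorem 1 gives the complete classification:

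- If $v_y=0$ and $\gamma<|v_z|$, then $\Pi$ is bounded.
- If $v_y=0$ and $\gamma=|v_z|$, then $\Pi$ grows as a power of $t$.
- In all other cases, $\Pi$ grows exponentially.

For $C=\sigma_x,\sigma_y$ or $\sigma_z$, conjugation by $\sigma_x$ sends $(H,C)$ to $(H^\dagger,\pm C)$. The sign of $C$ does not matter in a centered Gaussian bath, so $\Pi=p_H^2$.

A bath coupled through $\sigma_z$ therefore leaves the threshold for exponential growth exactly at $\gamma=1$, however strong the coupling. A bath coupled through $\sigma_x$ or $\sigma_y$ moves the threshold to $\gamma=0$, however weak the coupling. In the latter two cases the system is irreducible for every $\gamma>0$. Theorem 2 then gives a unique steady state, including at the exceptional point.

### B. A finite bath

Some assumption on the bath is needed. Let $0<\gamma<1$, and use a single qubit as the bath:

$$H_{\rm tot}=H\otimes I+\Delta\,I\otimes\sigma_z+\lambda\,\sigma_x\otimes\sigma_x,\qquad \Delta>1 .$$

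This matrix is real. At $\lambda=0$ it has four distinct real eigenvalues. Nonreal eigenvalues occur in conjugate pairs, so the eigenvalues remain real and distinct for small $\lambda\ne0$. Hence $H_{\rm tot}$ is similar to a Hermitian matrix, although no conserved metric exists for $C=\sigma_x$. The necessity part of Lemma 1 of Ref. [2] thus fails for this bath.

## VI. Conclusions

For Gaussian baths satisfying (B1) and (B2), the condition of Cao and Kou is necessary and sufficient for stability at every coupling strength. If any bounded similarity makes the total Hamiltonian self-adjoint, then one acting on the system alone does so too. An irreducible system that violates the condition has an exponentially growing norm product, yet it still has a unique normalized steady state.

The proof gives no explicit lower bounds on $\Lambda$ or $\delta$. It also does not cover zero temperature, baths whose noise spectrum has zeros, or non-Gaussian baths.

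## Appendix A: The semigroup and its cone

**Convergence.** For $\varepsilon\ge0$, let $\mathfrak X_\varepsilon$ be the space with norm $\|e^{\varepsilon N}x\|$, and put $\mathfrak X_\infty=\bigcap_\varepsilon\mathfrak X_\varepsilon$. On the $m$-particle sector, $\|\Gamma_t\|\le e^{-\kappa tm}$ and $\mathcal L=O(\sqrt{m+1})$. Hence, as an operator on $\mathfrak X_\varepsilon$,

$$\|\mathcal L\Gamma_t\|\le c_\varepsilon(1+t^{-1/2}).$$

On bounded time intervals, the $j$th term of Eq. (5) is therefore at most $c^j/\sqrt{j!}$ for some $c$. The series converges absolutely and defines a strongly continuous semigroup on each $\mathfrak X_\varepsilon$.

Repeat the estimate with the weight $e^{(\varepsilon+\kappa u/2)N}$ at time $u$. This halves the decay rate and multiplies $b,b^\dagger$ by bounded factors. It shows that

$$\Phi_t:\mathfrak X_\varepsilon\to\mathfrak X_{\varepsilon+\kappa t/2}\quad\text{is bounded}. \tag{A1}$$

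Consequently fixed vectors lie in $\mathfrak X_\infty$. Also, a polynomial bound for $\Phi_t$ on $\mathfrak X$ implies one on every $\mathfrak X_\varepsilon$.

**Histories.** A *history* $x$ consists of a vector $\psi\in\mathbb C^d$ and a finite list $(a_j,s_j)$ with $s_1\le\dots\le s_m\le0$. Its physical vector is

$$\hat x=\psi\otimes B_{a_m}(s_m)\cdots B_{a_1}(s_1)\Omega .$$

For histories $x,y$ with system vectors $\psi,\phi$, define $\mu(x,y)\in\mathfrak X$ as follows. Start from $|\psi\rangle\langle\phi|\otimes|0\rangle$. In chronological order, apply $\mathcal B_a^L$ for each entry of $x$ and $\mathcal B_a^R$ for each entry of $y$. Propagate with $\Gamma$ between entries and up to time zero.

Since $[\mathcal B_a^L,\mathcal B_b^R]=\overline{\alpha_{ab}(0)}-\alpha_{ba}(0)=0$, this is well defined and continuous in the times. Extend $\mu$ sesquilinearly to formal linear combinations of histories.

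For $t\ge0$ and either choice of the first superscript,

$$\langle0|\mathcal B_a^{L,R}\Gamma_t\mathcal B_b^L|0\rangle=\alpha_{ab}(t),\qquad \langle0|\mathcal B_a^{L,R}\Gamma_t\mathcal B_b^R|0\rangle=\overline{\alpha_{ab}(t)} .$$

These are the contractions of the physical ket and bra fields. Wick's theorem gives $\mu(x,y)_0={\rm tr}_B|\hat x\rangle\langle\hat y|$. Comparing Dyson series term by term then gives

$$[\Phi_t\mu(x,y)]_0={\rm tr}_B\big[e^{-iH_{\rm tot}t}|\hat x\rangle\langle\hat y|e^{iH_{\rm tot}^\dagger t}\big]. \tag{A2}$$

This proves Lemma 1(i).

**The cone.** Let $\mathcal K$ be the closed convex cone generated by all $\mu(x,x)$, where $x$ is a linear combination of histories. It contains $\rho\otimes|0\rangle$ for $\rho\ge0$. Its elements are $\mathsf J$-real and have $\tau\ge0$.

By polarization, its span contains every $\mu(x,y)$. Normal ordering and induction on the degree show that the span contains all vectors $\rho\otimes b^\dagger(f_1)\cdots b^\dagger(f_m)|0\rangle$, with each $f_j$ a shift of some $q_a$ or $\bar q_a$. These are total by the definition of $\mathfrak m$.

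Let $X$ be a finite list of *left insertions*, each of the form $A^L$ or $\mathcal B_a^L$, at times in $(0,t]$. Let $\bar X$ be the corresponding list of $(A^\dagger)^R$ and $\mathcal B_a^R$. Write $\Phi_t[X]$ for the evolution with these insertions. By Eq. (A1), the operator

$$\Phi_t+z\Phi_t[X]+\bar z\Phi_t[\bar X]+|z|^2\Phi_t[X,\bar X] \tag{A3}$$

is bounded for every $z\in\mathbb C$.

It also preserves $\mathcal K$. To see this, apply it to $\mu(x,x)$ and expand. Keep terms with at most $j$ left and at most $j$ right factors of $\mathcal L$. Approximate the left and right time integrals by the same Riemann sums. The result has the form $\mu(y,y)$, and these approximations converge in norm. Taking $z=0$ gives $\Phi_t\mathcal K\subset\mathcal K$.

Let $\ell$ be positive and $r\in\mathcal K$. Letting $z\to0$ in every complex direction in Eq. (A3) gives

$$\ell(\Phi_tr)=0\quad\Longrightarrow\quad\ell(\Phi_t[X]r)=0. \tag{A4}$$

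The same proof works if $\mathcal L$ is switched off during part or all of the time interval.

Finally, suppose $r\in\mathcal K$ and $\tau(r)=0$. Apply Eq. (A4) with $\ell=\tau$ and $\mathcal L$ switched off. Normal ordering and induction on $m$ give

$$[b(S_{t_1}^*e_{a_1})\cdots b(S_{t_m}^*e_{a_m})r]_0=0$$

for all $m\ge0$ and $t_j>0$. The vectors $S_t^*e_a$ are total in $\mathfrak m$, because $\langle S_t^*e_a,f\rangle=f_a(t)$. Hence $r=0$. This proves Lemma 1(ii).

## Appendix B: Distance to the compact operators

Fix $t>0$ and put $s=e^{-\kappa t}<1$. Consider monomials

$$\mathcal A\otimes b^\dagger(f_1)\cdots b^\dagger(f_j)\,\Gamma(S)\,b(g_1)\cdots b(g_l),$$

where $\mathcal A$ acts on $M_d$ and $\|S\|\le s$. On the $m$-particle sector their norm is at most a polynomial in $m$ times $s^{m-l}$. They are therefore bounded, and they depend norm-continuously on the vectors and on $S$.

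Truncate Eq. (5), put each term in normal order, and replace the integrals by Riemann sums. This approximates $\Phi_t$ in norm by a finite sum of monomials with $S=S_t$.

Next take the polar decomposition $S_t=V|S_t|$. Replace $S_t$ by $\tilde S=V\varphi(|S_t|)$, where $\varphi$ is a step function with $0\le\varphi(u)\le u$ that is uniformly close to $u$. Then $\|\tilde S\|\le s$, and $\tilde S^*\tilde S$ has finite spectrum. For any $\epsilon>0$, we obtain a finite sum $\tilde\Phi$ with $\|\Phi_t-\tilde\Phi\|<\epsilon$.

Let $\mathfrak m_1$ be the smallest $\tilde S^*\tilde S$-invariant subspace containing all the vectors $g_i$ and $\tilde S^*f_i$ from this sum. It is finite-dimensional. Let $\mathfrak m_2$ be the span of the $f_i$ and $\tilde S\mathfrak m_1$. Then $\tilde S\mathfrak m_1\subset\mathfrak m_2$ and $\tilde S^*\mathfrak m_2\subset\mathfrak m_1$. Hence $\tilde S=S'\oplus S''$, with $S':\mathfrak m_1\to\mathfrak m_2$ and $S'':\mathfrak m_1^\perp\to\mathfrak m_2^\perp$.

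Under the corresponding factorizations of the initial and final Fock spaces,

$$\tilde\Phi=\Phi'\otimes\Gamma(S''),\qquad\|\Phi'\|=\|\tilde\Phi\| .$$

The operator $\Phi'$ is compact, since its particle sectors are finite-dimensional and its norm on them decays exponentially. The operator $\Gamma(S'')$ is within distance $s$ of the rank-one map between the vacua. Thus $\Phi_t$ is within $s(\|\Phi_t\|+\epsilon)+\epsilon$ of a compact operator. Letting $\epsilon\to0$ proves Lemma 1(iii).

## Appendix C: Proof of Lemma 2

In case (a), put $D=\mathbb R$ and propagate with $\Phi$ at all times. In case (b), put $D=(0,\infty)$ and propagate with $\Gamma$ at negative times and $\Phi$ at positive times. In both cases $r$ is stationary in the remote past.

An insertion is either an operator on $M_d$ or a *linear field* $Y=b(g)+b^\dagger(f)$. For a finite list $X$ of insertions at distinct times, define the correlator $\langle X\rangle$ as follows. Start with $r$ at time $-R$, propagate with the insertions up to time $R$, and apply $\ell$. The result is independent of $R$ once $R$ is large.

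Linear fields map $\mathfrak X_\varepsilon$ boundedly into $\mathfrak X_{\varepsilon'}$ for $\varepsilon'<\varepsilon$. By Eqs. (6) and (A1), correlators are polynomially bounded in the times. For each time ordering they are continuous, with limits at coinciding times.

**A Wick identity.** For two linear fields at times $s\ne u$, define the contraction

$$c(Y(s),Y'(u))=\langle0|Y_{\rm later}\Gamma_{|s-u|}Y_{\rm earlier}|0\rangle=O(e^{-\kappa|s-u|}).$$

Then

$$\begin{aligned}\langle Y(s)X\rangle={}&\sum_{Y'(u)\in X}c(Y(s),Y'(u))\,\langle X\setminus Y'(u)\rangle\\&-i\sum_b\int_D c(Y(s),\mathcal B_b^L(u))\,\langle C_b^L(u)X\rangle\,du\\&+i\sum_b\int_D c(Y(s),\mathcal B_b^R(u))\,\langle C_b^R(u)X\rangle\,du,\end{aligned} \tag{C1}$$

where the first sum is over the linear fields in $X$.

To prove this, move $b(g)$ back to time $-R$ and $b^\dagger(f)$ forward to time $R$ through the Dyson series. Use $b(g)\Gamma_t=\Gamma_tb(S_t^*g)$ and $\Gamma_tb^\dagger(f)=b^\dagger(S_tf)\Gamma_t$. The commutators give the displayed terms, with integrals restricted to $[-R,R]$. The two remainders contain $b(S_{R+s}^*g)$ and $b^\dagger(S_{R-s}f)$. Each is bounded by $e^{-\kappa R}$ times a polynomial in $R$, so it vanishes as $R\to\infty$.

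**Step 1: left insertions.** Since $\ell(r)=0$, Eq. (A4) shows that all correlators containing only $A^L$ and $\mathcal B_a^L$ vanish.

**Step 2: right couplings.** We claim that correlators still vanish when any number $j$ of insertions $C_b^R$ at times in $D$ are added. Step 1 is the case $j=0$.

Assume the claim for $j$, and let $X$ be such a list. Apply Eq. (C1) with $Y=\mathcal B_a^L$. The left side and the first two sums vanish by the induction hypothesis. For either time ordering, $c(\mathcal B_a^L(s),\mathcal B_b^R(u))=\alpha_{ba}(u-s)$. Putting $F_b(u)=\mathbf 1_D(u)\langle C_b^R(u)X\rangle$, we obtain

$$\sum_b\int_{\mathbb R}\alpha_{ba}(u-s)F_b(u)\,du=0$$

for every $a$ and, by continuity, every real $s$.

Integrate against a Schwartz function $w_a(s)$ and sum over $a$. This gives $\sum_b\int\varphi_bF_b=0$ with $\hat\varphi=\hat\alpha\hat w$. By (B1) and (B2), $\hat\alpha$ is smooth and invertible. Thus every $\varphi$ with $\hat\varphi\in C_c^\infty$ arises in this way.

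Such functions are dense in Schwartz space, and $F$ is polynomially bounded. Hence $F=0$ as a distribution, and by continuity at every time in $D$ distinct from those in $X$. This proves the claim for $j+1$.

**Step 3: arbitrary linear fields.** Now allow any linear fields as well. Equation (C1) expresses a correlator in terms of correlators with fewer linear fields, at the cost of adding $C_b^L$ or $C_b^R$ at a time in $D$. By induction on the number of linear fields, all these correlators vanish.

**Step 4: the invariant subspace.** Let $\mathcal V\subset\mathfrak X$ be the closed span of the vectors obtained from $r$ by finite products of

$$\Phi_t,\quad A^L,\quad C_a^R,\quad b(g),\quad b^\dagger(f).$$

By Step 3 and continuity at coinciding times, $\ell$ vanishes on $\mathcal V$.

The generating vectors lie in $\mathfrak X_\infty$, where the power series of the Weyl operators $e^{i[b(f)+b^\dagger(f)]}$ converge. Thus $\mathcal V$ is invariant under all Weyl operators. These act irreducibly on $\mathfrak F$, so $\mathcal V=\mathcal I\otimes\mathfrak F$ for a subspace $\mathcal I\subset M_d$.

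Invariance under all $A^L$ makes $\mathcal I$ a left ideal. Hence $\mathcal I=M_dP$ for an orthogonal projection $P$. Invariance under $C_a^R$ gives $PC_a=PC_aP$.

Finally, $P\otimes|0\rangle\in\mathcal V$, so $[\Phi_t(P\otimes|0\rangle)]_0\in\mathcal I$ for all $t$. Its derivative at zero is $-i(HP-PH^\dagger)$. Therefore $PH^\dagger=PH^\dagger P$.

Taking adjoints shows that the range of $P$ is invariant under $H$ and every $C_a$. We have $r\in M_dP\otimes\mathfrak F$, and $\mathsf Jr=r$ then gives $r\in PM_dP\otimes\mathfrak F$. This space lies in $\mathcal V$, so $\ell$ vanishes on it. ∎
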